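\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathsf{R}Hom}}
\newcommand{\Lotimes}{\otimes^{\mathsf{L}}}
\newcommand{\domdim}{\operatorname{domdim}}
\newcommand{\idim}{\operatorname{idim}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\coh}{\operatorname{coh}}
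\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Simp}{\mathcal{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title[Auslander-Gorenstein replicated algebras]{Auslander-Gorenstein replicated algebras and perverse powers of the Serre functor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G10, 16E10, 16E65}
\keywords{Replicated algebra, Auslander-Gorenstein algebra, perverse equivalence, fractionally Calabi-Yau algebra}

\begin{abstract}
Chan, Iyama and Marczinzik showed that the replicated algebras of a finite dimensional algebra $A$ include a minimal Auslander-Gorenstein algebra if, and only if, $A$ is twisted fractionally Calabi-Yau.
We solve the corresponding problem for the full class of Auslander-Gorenstein algebras, with no assumption on $A$.
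The $m$-th replicated algebra is Auslander-Gorenstein precisely when $A$ is Iwanaga-Gorenstein and the $(m+1)$-st power of the Serre functor is a perverse equivalence with increasing perversity.
The set of such $m$ is eventually periodic, and it is infinite precisely when $A$ belongs to a class which we call perversely Calabi-Yau.
This class contains the twisted fractionally Calabi-Yau algebras as well as all blocks of category $\Ocal$.
A triangular algebra with $n$ simple modules is twisted fractionally Calabi-Yau as soon as $4^n$ of its replicated algebras are Auslander regular, and we show that no bound independent of $n$ exists.
\end{abstract}

\maketitle

\section{Introduction}
This paper determines when replication produces an \emph{Auslander-Gorenstein algebra}, that is, an Iwanaga-Gorenstein algebra $\Lambda$ whose minimal injective coresolution $0\to\Lambda\to I^0\to I^1\to\cdots$ satisfies
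\[\pdim I^j\leq j\quad\text{for all }j\geq0.\]
Those of finite global dimension are called \emph{Auslander regular}.
The \emph{minimal} Auslander-Gorenstein algebras are the extreme case $\idim\Lambda\leq\domdim\Lambda$, in which every term but the last is projective.

The $m$-th \emph{replicated algebra} of a finite dimensional algebra $A$ is the $(m+1)\times(m+1)$ matrix algebra
\[A^{(m)}=\begin{pmatrix}A&0&\cdots&0\\ DA&A&\ddots&\vdots\\ &\ddots&\ddots&0\\ 0&&DA&A\end{pmatrix}.\]
Write $\nu$ for the derived Nakayama functor of $A$.
An Iwanaga-Gorenstein algebra $A$ is \emph{twisted fractionally Calabi-Yau} if $\nu^h(A)\cong A[s]$ for some $h\geq1$ and $s\in\Z$.
Chan, Iyama and Marczinzik proved in \cite[Theorem 1.3]{CIM1} that a Serre-formal algebra has this property if, and only if, $A^{(m)}$ is minimal Auslander-Gorenstein for some (equivalently, infinitely many) $m\geq1$; then
\[\domdim A^{(ht-1)}=(h+s)t-1=\idim A^{(ht-1)}.\]
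They have recently removed the assumption of Serre-formality \cite[Theorem 1.5]{CIM2}.
In another direction, the replicated algebras of hereditary algebras are known to satisfy the weaker quasi-Auslander-Gorenstein condition \cite{BHMPT}.

Our first result removes the word ``minimal''.
We write $\langle X_1,\ldots,X_i\rangle$ for the thick subcategory generated by $X_1,\ldots,X_i$, and ``isomorphic modulo $\N$'' for isomorphic in the Verdier quotient by $\N$.

\begin{theorem}\label{main1}
Let $A$ be a finite dimensional algebra and $m\geq0$.
Then $A^{(m)}$ is Auslander-Gorenstein if, and only if, $A$ is Iwanaga-Gorenstein and there are two enumerations $P_1,\ldots,P_n$ and $Q_1,\ldots,Q_n$ of the indecomposable projective $A$-modules, and integers $\pi_1\leq\cdots\leq\pi_n$, such that
\[\nu^{m+1}(P_i)\cong Q_i[\pi_i]\quad\text{modulo }\langle Q_1,\ldots,Q_{i-1}\rangle\qquad(1\leq i\leq n).\]
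In this case $\idim A^{(m)}=m+\pi_n$, and $\domdim A^{(m)}=m+\pi_1$ if $m\geq1$.
\end{theorem}

The condition says that $\nu^{m+1}$ is a perverse equivalence in the sense of Chuang and Rouquier \cite{CR}, with increasing perversity.
The minimal Auslander-Gorenstein algebras of \cite{CIM1,CIM2} are the case $\pi_1=\pi_n$.

We call an Iwanaga-Gorenstein algebra $A$ \emph{perversely Calabi-Yau} if there are an enumeration $P_1,\ldots,P_n$ of its indecomposable projective modules and integers $h\geq1$ and $s_1\leq\cdots\leq s_n$ such that
\begin{equation}\label{eq-pCY}
\nu^h(P_i)\cong P_i[s_i]\quad\text{modulo }\langle P_1,\ldots,P_{i-1}\rangle\qquad(1\leq i\leq n).
\end{equation}
The twisted fractionally Calabi-Yau algebras are those with $s_1=s_n$.
Our main result is the following.
Here $[M]_i$ denotes the $A$-module $M$ viewed as an $A^{(m)}$-module through the $i$-th diagonal entry, $0\leq i\leq m$.

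\begin{theorem}\label{main2}
The following are equivalent for a finite dimensional algebra $A$.
\begin{enumerate}[\rm(1)]
\item $A$ is perversely Calabi-Yau.
\item $A^{(m)}$ is Auslander-Gorenstein for infinitely many $m$.
\item For some $m\geq0$, the algebra $A^{(m)}$ is Auslander-Gorenstein and $\idim[P]_0=\pdim[\nu P]_m$ for every indecomposable projective $A$-module $P$.
\end{enumerate}
If \eqref{eq-pCY} holds, then $A^{(ht-1)}$ is Auslander-Gorenstein for all $t\geq1$, and for $ht\geq2$ we have
\[\domdim A^{(ht-1)}=(h+s_1)t-1,\qquad\idim A^{(ht-1)}=(h+s_n)t-1.\]
Moreover, for every $A$, the set of $m$ for which $A^{(m)}$ is Auslander-Gorenstein is the union of a finite set and finitely many arithmetic progressions.
\end{theorem}

The new class is strictly larger than the old one.
For instance, \emph{all} replicated algebras of a block of category $\Ocal$ are Auslander regular (Example \ref{eg-O}).
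On the other hand, the two classes agree for \emph{triangular} algebras, i.e.\ those whose quiver has no oriented cycles.
For these, the conclusion of \cite{CIM1,CIM2} follows from a much weaker hypothesis.

\begin{theorem}\label{main3}
Let $A$ be a ring-indecomposable triangular algebra with $n$ simple modules.
Then $A$ is twisted fractionally Calabi-Yau if, and only if, $A^{(m)}$ is Auslander regular for at least $4^n$ values of $m$.
\end{theorem}

In view of the minimal case, one would like a single value $m\geq1$ to suffice here, and one would like to drop the equality of dimensions from Theorem \ref{main2} (3).
Both statements are false, and no fixed finite number of values suffices.

\begin{theorem}\label{main4}
Let $k\geq1$ and $r\geq0$.
Over any algebraically closed field there is a ring-indecomposable triangular algebra $A$ with $2\cdot3^{r+1}k$ simple modules such that $A^{(m)}$ is Auslander regular for $m=k-1,3k-1,\ldots,3^rk-1$, but only for finitely many $m$ altogether.
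In particular, $A$ is not twisted fractionally Calabi-Yau.
\end{theorem}

We do not claim that $4^n$ is the best bound in Theorem \ref{main3}.
Note also that if $\Hom_A(DA,A)=0$, then $A^{(m)}$ is Morita equivalent to the $m$-th SGC extension $A^{[m]}$ of Yamagata \cite{Yam}, by \cite[Theorem 1.2]{CIM1}.
Under this assumption, Theorems \ref{main1}, \ref{main2} and \ref{main3} therefore hold for SGC extensions as well.

The paper is organised as follows.
Section \ref{sec-prelim} fixes conventions.
In Section \ref{sec-repl}, we calculate the terms of the minimal resolutions over $A^{(m)}$.
Section \ref{sec-perv} proves Theorem \ref{main1}.
In Section \ref{sec-pCY}, we prove Theorem \ref{main2} (Subsection \ref{subsec-main}) and Theorem \ref{main3} (Subsection \ref{subsec-tri}), and then give two families of examples, the second of which proves Theorem \ref{main4}.

\section{Preliminaries}\label{sec-prelim}
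Algebras are basic and finite dimensional over a field $K$, modules are finite dimensional right modules, and $D=\Hom_K(-,K)$.
The simple $A$-modules $S_x$ are indexed by a set $\Simp$ with $n$ elements.
We write $e_x$ for the corresponding primitive idempotent, $P_x=e_xA$ and $I_x=D(Ae_x)$.
Morphisms between complexes are taken in the derived category, and $\per A$ is the category of perfect complexes.

For a complex $X$, let $\inf X$ and $\sup X$ be the infimum and supremum of the degrees $\ell$ with $H^\ell(X)\neq0$.
The module $S_x$ is a composition factor of $H^\ell(X)$ if, and only if, $\Hom(P_x,X[\ell])\neq0$.
Suppose $X$ is bounded above.
Then $P_x$ is a summand of the term of degree $-\ell$ in the minimal projective resolution of $X$ if, and only if, $\Hom(X,S_x[\ell])\neq0$; we say that $P_x$ \emph{occurs in $X$ in degree $-\ell$}.
As $x$ varies, the supremum of these $\ell$ is $\pdim X$ and the infimum is $-\sup X$.
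Dually, for $X$ bounded below, the supremum of the $\ell$ with $\Hom(S_x,X[\ell])\neq0$ for some $x$ is $\idim X$, and the infimum is $\inf X$.

For $j\geq0$, let $\nu^j$ and $\nu^{-j}$ be the $j$-th iterates of $-\Lotimes_ADA$ and $\RHom_A(DA,-)$.
Recall that $A$ is \emph{Iwanaga-Gorenstein} if $\idim A_A$ and $\pdim(DA)_A$ are finite, in which case they are equal.
Then $\nu$ and $\nu^{-1}$ are mutually inverse auto-equivalences of $\Db(\mod A)$, and $\nu$ restricts to the Serre functor of $\per A$ \cite{Hap}.
It sends minimal complexes of projectives to minimal complexes of injectives, so for $0\neq X\in\per A$ we have
\begin{equation}\label{eq-mono}
\pdim X=-\inf\nu X\leq\pdim\nu X,\qquad\idim X=\sup\nu^{-1}X\leq\idim\nu^{-1}X.
\end{equation}

We need Auslander's theorem that the condition $\pdim I^j\leq j$ is left-right symmetric, in the following form.

\begin{lemma}{\rm\cite[Theorem 3.7]{FGR}}\label{lem-sym}
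If $\Lambda$ is Auslander-Gorenstein, then the minimal projective resolution $\cdots\to Q_1\to Q_0\to D\Lambda\to0$ satisfies $\idim Q_j\leq j$ for all $j$.
\end{lemma}

Finally, $A^{(m)}$ has finite global dimension if, and only if, $A$ does \cite{AssIwa}.

\section{Replicated algebras}\label{sec-repl}
Fix $m\geq0$ and put $B=A^{(m)}$.
A $B$-module is a sequence of $A$-modules $M_0,\ldots,M_m$ with maps $f_i:M_i\otimes_ADA\to M_{i-1}$ such that $f_{i-1}(f_i\otimes1)=0$.
The simple $B$-modules are the $[S_x]_i$.
For $i<m$ the injective envelope of $[S_x]_i$ is projective.
The remaining indecomposable injectives are the $[I_x]_m$, and the remaining indecomposable projectives are the $[P_x]_0$; if $m\geq1$, none of these is projective-injective.
See \cite[Section 3]{CIM1}.

The calculations in this section are close to known ones.
Minamoto and Yamaura \cite{MY} express homological dimensions over trivial extensions through derived tensor powers, and \cite{CIM2} constructs a projective resolution of $[DA]_m$ from the complexes $\nu^j(DA)$.
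Proposition \ref{prop-dim} (1) is also in \cite{CIM2}.
We need the positions of the individual summands, so we give proofs.

\begin{lemma}\label{lem-ext}
Let $S$ be a simple $A$-module, $0\leq j\leq m$ and $\ell\in\Z$.
For complexes of $A$-modules $X$ bounded below and $Y$ bounded above, we have
\begin{align*}
\Hom([S]_j,[X]_0[\ell])&\cong\Hom(S,\nu^{-j}X[\ell-j]),\\
\Hom([Y]_m,[S]_{m-j}[\ell])&\cong\Hom(\nu^jY,S[\ell-j]).
\end{align*}
\end{lemma}
\begin{proof}
Let $I$ be an injective $A$-module.
For $i<m$, let $J_i(I)$ be the $B$-module with $I$ in position $i$, with $\Hom_A(DA,I)$ in position $i+1$, and with evaluation as structure map.
Put $J_m(I)=[I]_m$.
Then $\Hom_B(M,J_i(I))\cong\Hom_A(M_i,I)$, so $J_i(I)$ is injective.
Applying $J_i$ to an injective resolution $I^\bullet$ of $X$ gives a triangle
\[[X]_i\to J_i(I^\bullet)\to[\nu^{-1}X]_{i+1}\to[X]_i[1],\]
whose third term is understood to be zero for $i=m$.
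The complex $\RHom_B([S]_j,J_i(I^\bullet))$ is $\RHom_A(S,X)$ if $j=i$, and zero otherwise.
Hence
\[\RHom_B([S]_j,[X]_i)\cong\RHom_B([S]_j,[\nu^{-1}X]_{i+1})[-1]\quad\text{for }j\neq i.\]
By descending induction on $i$, the left side vanishes for $j<i$.
The triangle now gives $\RHom_B([S]_i,[X]_i)\cong\RHom_A(S,X)$.
The first formula follows by applying the displayed isomorphism $j$ times, and the second is dual.
\end{proof}

\begin{proposition}\label{prop-dim}
Put $F=\nu^{m+1}$.
\begin{enumerate}[\rm(1)]
\item $B$ is Iwanaga-Gorenstein if, and only if, $A$ is.
\item If $m\geq1$, then $\domdim B=m-\sup FA$.
\end{enumerate}
If $A$ is Iwanaga-Gorenstein, then the following also hold for all $x\in\Simp$.
\begin{enumerate}[\rm(1),resume]
\item $\pdim[I_x]_m=m+\pdim FP_x$ and $\idim[P_x]_0=m+\sup F^{-1}P_x$.
In particular, $\idim B=m+\pdim FA$.
\item $[I_x]_m$ first appears in the minimal injective coresolution of $B$ in the term with index $m-\sup FS_x$.
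Dually, $[P_x]_0$ first appears in the minimal projective resolution of $DB$ in the term with index $m+\inf F^{-1}S_x$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{lem-ext},
\[\idim[P_x]_0=\max_{0\leq j\leq m}(j+\idim\nu^{-j}P_x),\qquad\pdim[I_x]_m=\max_{0\leq j\leq m}(j+\pdim\nu^jI_x).\]
The terms with $j=0$ give the ``only if'' part of (1).
If $A$ is Iwanaga-Gorenstein, then all terms are finite, and by \eqref{eq-mono} both maxima are attained at $j=m$.
This proves (1) and (3).

The module $[I_x]_m$ appears in the $\ell$-th term of the minimal injective coresolution of $B$ if, and only if,
\[\Ext_B^\ell([S_x]_m,[A]_0)\cong\Hom(S_x,\nu^{-m}A[\ell-m])\]
is non-zero.
So $\domdim B=m+\inf\nu^{-m}A$ for $m\geq1$.
By adjunction, $\nu^{-m}A\cong D(\nu^{m+1}A)$ as complexes of vector spaces, which gives (2).
In the Iwanaga-Gorenstein case the displayed space is $\Hom(FS_x,DA[\ell-m])\cong DH^{m-\ell}(FS_x)$.
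Similarly,
\[\Ext_B^\ell([DA]_m,[S_x]_0)\cong\Hom(FA,S_x[\ell-m])\cong H^{\ell-m}(F^{-1}S_x).\]
This proves (4).
\end{proof}

\section{Perverse powers of the Serre functor}\label{sec-perv}

\subsection{Definition and basic properties}
In this subsection, $F$ and $F'$ are triangle auto-equivalences of $\Db(\mod A)$ which restrict to auto-equivalences of $\per A$.

\begin{definition}
Let $\bx=(x_1,\ldots,x_n)$ and $\by=(y_1,\ldots,y_n)$ be enumerations of $\Simp$, and let $\pi\in\Z^n$.
We say that $F$ is \emph{perverse of type $(\bx,\by,\pi)$} if, for all $i$,
\[FP_{x_i}\cong P_{y_i}[\pi_i]\quad\text{modulo }\langle P_{y_1},\ldots,P_{y_{i-1}}\rangle.\]
It is \emph{increasing perverse} if it has a type with $\pi_1\leq\cdots\leq\pi_n$.
\end{definition}

Up to conventions for signs and indexing, these are the perverse equivalences of \cite{CR} for filtrations with one simple module in each step.
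The next two lemmas belong to the formalism of that theory; we prove them in the form we need.

\begin{lemma}\label{lem-type}
Let $F$ be perverse of type $(\bx,\by,\pi)$.
\begin{enumerate}[\rm(1)]
\item $F\langle P_{x_1},\ldots,P_{x_i}\rangle=\langle P_{y_1},\ldots,P_{y_i}\rangle$ for all $i$.
\item $F^{-1}$ has type $(\by,\bx,-\pi)$.
If $F'$ has type $(\by,\bz,\pi')$, then $F'F$ has type $(\bx,\bz,\pi+\pi')$.
\item For $j\geq i$, we have $\Hom(FP_{x_i},S_{y_j}[\ell])\neq0$ if, and only if, $j=i$ and $\ell=\pi_i$.
In particular, $\pi$ is determined by $F$, $\bx$ and $\by$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two objects which are isomorphic modulo a thick subcategory $\N$ generate, together with $\N$, the same thick subcategory.
This gives (1) by induction on $i$.
Hence $F$ induces equivalences between the corresponding quotients of $\per A$, and (2) follows.
For $j\geq i$ the cohomological functor $\Hom(-,S_{y_j}[\ell])$ vanishes on $\langle P_{y_1},\ldots,P_{y_{i-1}}\rangle$.
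It therefore takes isomorphic values on $FP_{x_i}$ and $P_{y_i}[\pi_i]$, which gives (3).
\end{proof}

\begin{lemma}\label{lem-incr}
Let $F$ be perverse of type $(\bx,\by,\pi)$ with $\pi_1\leq\cdots\leq\pi_n$.
Then
\[\pdim FP_{x_i}=\sup F^{-1}P_{y_i}=\pi_i=-\sup FS_{x_i}=\inf F^{-1}S_{y_i}\qquad(1\leq i\leq n).\]
Consequently $\pdim FA=\pi_n$ and $\sup FA=-\pi_1$.
If $\pi_1=\pi_n$, then $FA\cong A[\pi_1]$.
\end{lemma}
\begin{proof}
Lemma \ref{lem-type} (3), applied to $F$ and $F^{-1}$ with $j=i$, shows that the first two numbers are at least $\pi_i$ and the last two are at most $\pi_i$.

We treat the first two by induction on $i$.
Suppose $\ell:=\pdim FP_{x_i}>\pi_i$, and let $P_{y_j}$ occur in $FP_{x_i}$ in degree $-\ell$.
Then $j<i$ by Lemma \ref{lem-type} (3).
Projection from the leftmost term of the minimal complex gives a non-zero morphism $FP_{x_i}\to P_{y_j}[\ell]$.
Thus $H^\ell(F^{-1}P_{y_j})\neq0$ with $\ell>\pi_j$, contrary to the induction hypothesis.
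Next suppose $\ell:=\sup F^{-1}P_{y_i}>\pi_i$, and let $P_{x_j}$ occur in $F^{-1}P_{y_i}$ in degree $\ell$.
Again $j<i$.
Inclusion into the rightmost term gives a non-zero morphism $P_{x_j}[-\ell]\to F^{-1}P_{y_i}$, hence a non-zero morphism $FP_{x_j}\to P_{y_i}[\ell]$.
Thus $\pdim FP_{x_j}\geq\ell>\pi_j$, a contradiction.

We treat the last two by descending induction on $i$.
Suppose $\ell:=-\sup FS_{x_i}<\pi_i$, and let $S_{y_j}$ be a quotient of $H^{-\ell}(FS_{x_i})$.
Then $\Hom(F^{-1}P_{y_j},S_{x_i}[-\ell])\neq0$, so $j>i$ by Lemma \ref{lem-type} (3) for $F^{-1}$.
The non-zero morphism $FS_{x_i}\to S_{y_j}[\ell]$ shows that $\Hom(S_{x_i},F^{-1}S_{y_j}[\ell])\neq0$.
Thus $\inf F^{-1}S_{y_j}\leq\ell<\pi_j$, a contradiction.
Next suppose $\ell:=\inf F^{-1}S_{y_i}<\pi_i$, and let $S_{x_j}$ be a submodule of $H^\ell(F^{-1}S_{y_i})$.
Then $\Hom(FP_{x_j},S_{y_i}[\ell])\neq0$, so $j>i$.
The non-zero morphism $S_{x_j}[-\ell]\to F^{-1}S_{y_i}$ shows that $\Hom(FS_{x_j},S_{y_i}[\ell])\neq0$.
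Thus $-\sup FS_{x_j}\leq\ell<\pi_j$, a contradiction.

It follows that $\pdim FA=\pi_n$.
Since $A$ is filtered by simple modules, $\sup FA\leq-\pi_1$, and equality holds because $FP_{x_1}\cong P_{y_1}[\pi_1]$.
If $\pi_1=\pi_n$, then $FA[-\pi_1]$ is a basic projective module with $n$ indecomposable summands, so it is isomorphic to $A$.
\end{proof}

\subsection{The Auslander-Gorenstein condition}
The following result contains Theorem \ref{main1}.
For $m=0$, the reformulation (2) of Auslander regularity is due to Mazorchuk and Tenner \cite[Subsection 4.3]{MT}, and the permutation $\sigma$ in (3) is the bijection of Auslander and Reiten \cite[Proposition 5.4]{AR}.

\begin{theorem}\label{thm-AG}
Let $A$ be Iwanaga-Gorenstein, $m\geq0$ and $F=\nu^{m+1}$.
The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $A^{(m)}$ is Auslander-Gorenstein.
\item $\pdim FP_x\leq-\sup FS_x$ for all $x\in\Simp$.
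\item There are a permutation $\sigma$ of $\Simp$ and a function $p:\Simp\to\Z$ such that, for all $x$,
\[FP_x\cong P_{\sigma x}[p(x)]\quad\text{modulo }\langle P_{\sigma y}\mid p(y)<p(x)\rangle.\]
\item $F$ is increasing perverse.
\end{enumerate}
If $F$ has type $(\bx,\by,\pi)$ with $\pi$ increasing, then
\begin{equation}\label{eq-dims}
\pdim[I_{x_i}]_m=m+\pi_i=\idim[P_{y_i}]_0\qquad(1\leq i\leq n).
\end{equation}
Moreover $\idim A^{(m)}=m+\pi_n$, and $\domdim A^{(m)}=m+\pi_1$ if $m\geq1$.
\end{theorem}
\begin{proof}
\underline{(1)$\Leftrightarrow$(2)}:
The algebra $A^{(m)}$ is Iwanaga-Gorenstein by Proposition \ref{prop-dim} (1), and its indecomposable injectives other than the $[I_x]_m$ are projective.
So (1) says that $\pdim[I_x]_m$ is at most the index at which $[I_x]_m$ first appears, for all $x$.
By Proposition \ref{prop-dim} (3) and (4), this is (2).

\underline{(1)$\Rightarrow$(3)}:
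Put $p(x)=\pdim FP_x$ and $q(z)=\sup F^{-1}P_z$.
We have $p(x)\leq-\sup FS_x$ by (2).
In the same way, Lemma \ref{lem-sym} and Proposition \ref{prop-dim} give $q(z)\leq\inf F^{-1}S_z$.
If $P_z$ occurs in $FP_x$ in degree $-\ell$, then $\Hom(P_x,F^{-1}S_z[\ell])\neq0$, so $H^\ell(F^{-1}S_z)\neq0$.
If $P_x$ occurs in $F^{-1}P_z$ in degree $\ell$, then likewise $H^{-\ell}(FS_x)\neq0$.
Therefore
\begin{align}
P_z\text{ occurs in }FP_x\text{ in degree }-\ell\quad&\Longrightarrow\quad q(z)\leq\ell\leq p(x),\label{eq-s1}\\
P_x\text{ occurs in }F^{-1}P_z\text{ in degree }\ell\quad&\Longrightarrow\quad p(x)\leq\ell\leq q(z).\label{eq-s2}
\end{align}
In $K_0(\per A)$, let $L_t$ be spanned by the classes of the $P_x$ with $p(x)\leq t$, and $L'_t$ by those of the $P_z$ with $q(z)\leq t$.
By \eqref{eq-s1} and \eqref{eq-s2}, $F$ and $F^{-1}$ induce mutually inverse maps between $L_t/L_{t-1}$ and $L'_t/L'_{t-1}$.
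If $p(x)=t=q(z)$, then $P_z$ can occur in $FP_x$ only in degree $-t$, and $P_x$ can occur in $F^{-1}P_z$ only in degree $t$.
So the matrices of these maps are $(-1)^tC$ and $(-1)^tC'$, where the entries of $C$ and $C'$ are the multiplicities of these occurrences.
Mutually inverse matrices with non-negative integer entries are permutation matrices.

We thus obtain a permutation $\sigma$ with $q(\sigma x)=p(x)$ and the following property: apart from one copy of $P_{\sigma x}$ in degree $-p(x)$, every summand $P_z$ of a term of the minimal complex $FP_x$ has $q(z)<p(x)$.
Taking brutal truncations gives (3).

\underline{(3)$\Rightarrow$(4)}:
Enumerate $\Simp$ so that $\pi_i:=p(x_i)$ is increasing, and put $y_i=\sigma x_i$.

\underline{(4)$\Rightarrow$(2)}:
This is part of Lemma \ref{lem-incr}.

The formulae follow by substituting Lemma \ref{lem-incr} into Proposition \ref{prop-dim}.
\end{proof}

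Theorem \ref{main1} follows from this and Proposition \ref{prop-dim} (1).
For $m\geq1$, we also see that $A^{(m)}$ is minimal Auslander-Gorenstein if, and only if, $F$ is perverse with constant $\pi$, i.e.\ $\nu^{m+1}A$ is a shift of $A$.
This is the result of \cite{CIM2}.

\section{Perversely Calabi-Yau algebras}\label{sec-pCY}

\subsection{Proof of the main theorem}\label{subsec-main}
By definition, an Iwanaga-Gorenstein algebra is perversely Calabi-Yau if some $\nu^h$ with $h\geq1$ is perverse of type $(\bx,\bx,s)$ with $s$ increasing.

\begin{proof}[Proof of Theorem \ref{main2}]
By Proposition \ref{prop-dim} (1), we may assume that $A$ is Iwanaga-Gorenstein.

\underline{(1)$\Rightarrow$(2), (3)}:
By Lemma \ref{lem-type} (2), $\nu^{ht}$ has type $(\bx,\bx,ts)$.
Theorem \ref{thm-AG} shows that $A^{(ht-1)}$ is Auslander-Gorenstein with the stated dimensions, and \eqref{eq-dims} gives (3).

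\underline{(3)$\Rightarrow$(1)}:
Let $F=\nu^{m+1}$, and take $\sigma$ and $p$ as in Theorem \ref{thm-AG} (3).
By \eqref{eq-dims} and the hypothesis,
\[m+p(x)=\idim[P_{\sigma x}]_0=\pdim[I_{\sigma x}]_m=m+p(\sigma x).\]
Hence $\sigma$ preserves $p$, and by Lemma \ref{lem-type} (1) the functor $F$ preserves each $\langle P_y\mid p(y)<t\rangle$.
By induction on $\ell\geq1$ we get
\begin{equation}\label{eq-powers}
F^\ell P_x\cong P_{\sigma^\ell x}[\ell p(x)]\quad\text{modulo }\langle P_y\mid p(y)<p(x)\rangle.
\end{equation}
Taking for $\ell$ the order of $\sigma$ gives (1).

\underline{(2)$\Rightarrow$(1), and the last statement}:
For enumerations $\bx,\by$, let $E(\bx,\by)$ be the set of $k\in\Z$ such that $\nu^k$ is perverse of type $(\bx,\by,\pi)$ for some $\pi$.
Let $E^+(\bx,\by)$ consist of those $k\geq1$ in $E(\bx,\by)$ for which $\pi$ is increasing.
By Theorem \ref{thm-AG}, $A^{(m)}$ is Auslander-Gorenstein if, and only if, $m+1$ lies in one of the finitely many sets $E^+(\bx,\by)$.

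Suppose $E^+(\bx,\by)$ is infinite.
Choose $a$ in it, and let $(\bx,\by,\pi)$ be the type of $\nu^a$.
By Lemma \ref{lem-type} (2), $E(\bx,\bx)$ is a subgroup of $\Z$ and $E(\bx,\by)=a+E(\bx,\bx)$.
So $E(\bx,\bx)=h\Z$ with $h\geq1$.
If $(\bx,\bx,s)$ is the type of $\nu^h$, then $\nu^{a+th}$ has type $(\bx,\by,\pi+ts)$.
Hence $a+th\in E^+(\bx,\by)$ if, and only if,
\[a+th\geq1\quad\text{and}\quad(\pi_{i+1}-\pi_i)+t(s_{i+1}-s_i)\geq0\quad(1\leq i<n).\]
These inequalities define an interval of integers $t$, which is bounded below and infinite.
Therefore $s$ is increasing, so $A$ is perversely Calabi-Yau, and $E^+(\bx,\by)$ is an arithmetic progression.
\end{proof}

The next result shows where the new algebras come from.

\begin{proposition}\label{prop-corner}
Let $A$ be ring-indecomposable and perversely Calabi-Yau, but not twisted fractionally Calabi-Yau.
Then $eAe$ is twisted fractionally Calabi-Yau of infinite global dimension for some idempotent $e\neq0,1$.
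\end{proposition}
\begin{proof}
Let $G=\nu^h$ have type $(\bx,\bx,s)$ with $s$ increasing.
Then $s_1<s_n$ by Lemma \ref{lem-incr}.
Let $e$ be the sum of the $e_{x_i}$ with $s_i=s_1$, and put $\N=\langle eA\rangle\simeq\per eAe$.
We have $G\N=\N$ by Lemma \ref{lem-type} (1).
By Lemma \ref{lem-incr}, $G(eA)[-s_1]$ is a projective module, so $G(eA)\cong eA[s_1]$.
If $s_j>s_1$, then for all $\ell$ and $t\geq1$,
\[\Hom(\nu(eA),S_{x_j}[\ell])\cong\Hom(\nu(eA),G^tS_{x_j}[\ell-ts_1]).\]
This vanishes for large $t$, as $\nu(eA)$ is perfect and $\sup G^tS_{x_j}=-ts_j$.
Thus $\nu\N\subseteq\N$, and equality holds because $\nu^h\N=\N$.
So $\nu$ restricts to a Serre functor of $\per eAe$.
Hence $eAe$ is Iwanaga-Gorenstein \cite[Theorem 6.4.6]{Kra} and twisted fractionally Calabi-Yau.

Suppose $eAe$ has finite global dimension, and let $P=P_{x_j}$ with $s_j>s_1$.
Then $Pe\Lotimes_{eAe}eA\in\N$, and the cone $Z$ of the natural morphism from it to $P$ is perfect with $\Hom(\N,Z)=0$.
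Serre duality and $\nu\N=\N$ give $\Hom(Z,\N)=0$, so the triangle splits.
As $P$ is indecomposable and not in $\N$, we get $P\cong Z$.
Thus $eA(1-e)=0=(1-e)Ae$, a contradiction.
\end{proof}

\subsection{The case of triangular algebras}\label{subsec-tri}
Let $A$ be ring-indecomposable and triangular.
Then each $e_xAe_x$ is a division ring, and there is a total order $\prec$ on $\Simp$ with $e_yAe_x=0$ whenever $y\prec x$.
The same holds for every $eAe$, so all these algebras have finite global dimension.
For $U\subseteq\Simp$ put $\N_U=\langle P_x\mid x\in U\rangle$.
Call $U$ \emph{periodic} if $\nu^h\N_U=\N_U$ for some $h\geq1$.

\begin{lemma}\label{lem-flag}
If there is an enumeration $\bx$ of $\Simp$ such that every $U_i=\{x_1,\ldots,x_i\}$ is periodic, then $A$ is twisted fractionally Calabi-Yau.
\end{lemma}
\begin{proof}
Write $\N_i=\N_{U_i}$, and choose $h\geq1$ such that $G=\nu^h$ preserves every $\N_i$.
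Fix $i$, and put $x=x_i$ and $e=e_{x_1}+\cdots+e_{x_{i-1}}$.
The minimal projective resolution of the $eAe$-module $P_xe$ is finite, and involves only modules $e_yAe$ with $y\prec x$.
Hence $Q=P_xe\Lotimes_{eAe}eA$ lies in $\N_{i-1}$ and satisfies $Qe_x=0$.
Let $\Delta_i$ be the cone of the natural morphism $Q\to P_x$.
Then $\Hom(\N_{i-1},\Delta_i)=0$ and $\Delta_i\cong P_x$ modulo $\N_{i-1}$.
Moreover
\[\Hom(\Delta_i,\Delta_i[\ell])\cong\Hom(P_x,\Delta_i[\ell])\cong H^\ell(\Delta_ie_x)\]
is the division ring $e_xAe_x$ for $\ell=0$, and is zero otherwise.
So $\N_i$ has a semiorthogonal decomposition into $\N_{i-1}$ and $\langle\Delta_i\rangle$, and the latter consists of direct sums of shifts of $\Delta_i$.
Now $G$ preserves $\langle\Delta_i\rangle=\{Z\in\N_i\mid\Hom(\N_{i-1},Z)=0\}$.
Thus $G\Delta_i\cong\Delta_i[\pi_i]$ for some $\pi_i\in\Z$, and $G$ is perverse of type $(\bx,\bx,\pi)$.

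For all $t$ and $\ell$ we have
\[\Hom(\Delta_i,\Delta_j[\ell])\cong\Hom(\Delta_i,\Delta_j[\ell+t(\pi_j-\pi_i)]),\]
so this space vanishes if $\pi_i\neq\pi_j$.
Since the $\Delta_i$ generate $\per A$, this category is the direct sum of the mutually orthogonal subcategories $\langle\Delta_i\mid\pi_i=s\rangle$ for $s\in\Z$.
As $A$ is ring-indecomposable, $\pi$ is constant, and $GA\cong A[\pi_1]$ by Lemma \ref{lem-incr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
If $\nu^hA\cong A[s]$, then $A^{(ht-1)}$ is Auslander regular for all $t\geq1$ by Theorem \ref{thm-AG}.
Conversely, suppose $A$ is not twisted fractionally Calabi-Yau.
If $A^{(m)}$ is Auslander regular, then $\nu^{m+1}$ is perverse of some type $(\bx,\by,\pi)$.
By Lemma \ref{lem-flag}, some $U=\{x_1,\ldots,x_i\}$ is not periodic, and $\nu^{m+1}\N_U=\N_V$ for $V=\{y_1,\ldots,y_i\}$.
If two values $m<m'$ gave the same pair $(U,V)$, then $\nu^{m'-m}\N_U=\N_U$, which is impossible.
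So the number of such $m$ is at most the number $\binom{2n}{n}<4^n$ of pairs of subsets of $\Simp$ of equal size.
\end{proof}

\subsection{Further example I: Category $\Ocal$}
\begin{corollary}\label{cor-all}
Let $A$ be Auslander-Gorenstein with $\idim P_x=\pdim I_x$ for all $x\in\Simp$.
Then $A^{(m)}$ is Auslander-Gorenstein for every $m\geq1$, with
\[\domdim A^{(m)}=m,\qquad\idim A^{(m)}=m+(m+1)\idim A.\]
In particular, $A$ is perversely Calabi-Yau, but it is not twisted fractionally Calabi-Yau unless it is self-injective.
\end{corollary}
\begin{proof}
Theorem \ref{main2} (3) holds with $m=0$.
So \eqref{eq-powers} holds for $F=\nu$ and $p(x)=\pdim I_x$.
The maximum of $p$ is $\idim A$, and its minimum is $0$ because the injective envelope of $A$ is projective.
Now apply Theorem \ref{thm-AG} to $\nu^{m+1}$.
If $\idim A>0$, then no $A^{(m)}$ with $m\geq1$ is minimal Auslander-Gorenstein, so no positive power of $\nu$ sends $A$ to a shift of $A$.
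\end{proof}

\begin{example}\label{eg-O}
Let $A$ be the basic algebra of a block of the BGG category $\Ocal$ of a complex semisimple Lie algebra.
It is Auslander regular by \cite[Theorem A]{KMM}.
The simple-preserving duality of $\Ocal$ exchanges $P_x$ and $I_x$, so $\idim P_x=\pdim I_x$.
Hence every $A^{(m)}$ is Auslander regular.
\end{example}

\subsection{Further example II: Weighted projective lines}\label{subsec-wpl}
We prove Theorem \ref{main4} by constructing tilting objects on a weighted projective line \cite{GL}.
The construction was suggested by the surface model for gentle algebras \cite{OPS} and by Kl\'asz's description of the Auslander-Gorenstein gentle algebras \cite{Kla}, but we use neither.

Let $K$ be algebraically closed, fix $k\geq1$ and $r\geq0$, and put $N=3^{r+1}k$.
Let $\X$ be the weighted projective line with weights $(N,N)$.
Its coordinate ring $K[X,Y]$ is graded by the abelian group generated by $\vec x$ and $\vec y$ subject to $N\vec x=N\vec y=:\vec c$.
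The category $\coh\X$ is hereditary, and the Serre functor of $\Db(\coh\X)$ is $(\vec\omega)[1]$, where $\vec\omega=-\vec x-\vec y$ has infinite order.

For integers $a<b$, let $M_{a,b}$ be the cokernel of $X^{b-a}:\Ocal(a\vec x)\to\Ocal(b\vec x)$.
This is a uniserial torsion sheaf with $M_{a+N,b+N}\cong M_{a,b}$ and $M_{a,b}(\vec\omega)\cong M_{a-1,b-1}$.
For $a<b<b'$ there is an exact sequence
\begin{equation}\label{eq-ses}
0\to M_{a,b}\to M_{a,b'}\to M_{b,b'}\to0.
\end{equation}
Let $L$ be $\Ocal$ or $\Ocal(\vec c)$.
Uniseriality and Serre duality give the following, where $[a',b']$ may have to be translated by a multiple of $N$.
\begin{itemize}
\item $\Hom(M_{a,b},M_{a',b'})\neq0$ implies $a\leq a'<b\leq b'$.
\item $\Ext^1(M_{a',b'},M_{a,b})\neq0$ implies $a<a'\leq b<b'$.
\item $\Hom(L,M_{a,b})\neq0$ implies that $(a,b]$ meets $N\Z$.
\item $\Ext^1(M_{a,b},L)\neq0$ implies that $[a,b)$ meets $N\Z$.
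\end{itemize}
Define $M'_{a,b}$ in the same way using $Y$ and $\vec y$.
The two families have disjoint supports, so they are orthogonal.
Everything said below about the first applies equally to the second.

Let $\I$ be the following $N$-periodic set of intervals:
\begin{itemize}
\item $[u-d,u]$ and $[u,u+d]$, for $d\in\{k,3k,\ldots,3^rk\}$ and $u\in3d\Z$;
\item $[u-\ell,u]$, for $u\in k\Z$ and $0<\ell<k$.
\end{itemize}
Any two of them are nested or have disjoint interiors, and none has a multiple of $N$ in its interior.
Modulo $N$ there are $2(1+3+\cdots+3^r)+3^{r+1}(k-1)=N-1$ of them.

For $u\in k\Z$, there are unique $\epsilon_j\in\{-1,0,1\}$ with $u\equiv k\sum_{j=0}^r\epsilon_j3^j\pmod N$.
Put $g(u)=-\sum_j\epsilon_j$, and $g(u-\ell)=g(u)+1$ for $0<\ell<k$.
Then $g:\Z\to\Z$ is $N$-periodic, $g(0)=0$, and
\begin{equation}\label{eq-g}
g(b)=g(a)-1\quad\text{for all }[a,b]\in\I.
\end{equation}
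Put $E_{a,b}=M_{a,b}[g(b)]$ and $E'_{a,b}=M'_{a,b}[g(b)]$, and define
\[T=\Ocal\oplus\Ocal(\vec c)\oplus\bigoplus_{[a,b]\in\I,\ [a,b]\subseteq[0,N]}(E_{a,b}\oplus E'_{a,b}).\]

\begin{lemma}\label{lem-blocks}
Let $w\in\{k,3k,\ldots,N\}$ and $u\in w\Z$.
Then $M_{u-w,u}$ lies in the thick subcategory generated by $\Ocal$, $\Ocal(\vec c)$ and the $E_{a,b}$ with $[a,b]\in\I$ and $b-a\geq w$.
\end{lemma}
\begin{proof}
We use descending induction on $w$.
For $w=N$, the sheaf is the cokernel of $X^N:\Ocal\to\Ocal(\vec c)$.
For $w<N$, the interval $[u-w,u]$ is one of the three thirds of an interval $[v-3w,v]$ with $v\in3w\Z$.
The two outer thirds belong to $\I$.
For the middle third, use \eqref{eq-ses} and the induction hypothesis.
\end{proof}

\begin{lemma}\label{lem-tilt}
$T$ is a tilting object of $\Db(\coh\X)$.
The algebra $A=\End(T)$ is ring-indecomposable and triangular with $2N$ simple modules, and it is not twisted fractionally Calabi-Yau.
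\end{lemma}
\begin{proof}
Let $[a,b],[a',b']\in\I$.
Since they are nested or have disjoint interiors, a non-zero map $M_{a,b}\to M_{a',b'}$ forces $a=a'$ or $b=b'$ (after translation), and then $g(b)=g(b')$ by \eqref{eq-g}.
Likewise $\Ext^1(M_{a',b'},M_{a,b})\neq0$ forces $a'=b$, and then $g(b')=g(b)-1$.
Next, $\Hom(L,M_{a,b})\neq0$ forces $b\in N\Z$, so $g(b)=0$; and $\Ext^1(M_{a,b},L)\neq0$ forces $a\in N\Z$, so $g(b)=-1$.
Finally, $\Hom(M_{a,b},L)=0=\Ext^1(L,M_{a,b})$, and $\Ocal\oplus\Ocal(\vec c)$ has no self-extensions.
Hence $\Hom(T,T[\ell])=0$ for $\ell\neq0$.

By Lemma \ref{lem-blocks} with $w=k$, the subcategory $\langle T\rangle$ contains $M_{u-\ell,u}$ for all $u\in k\Z$ and $0<\ell\leq k$.
So it contains all $M_{a-1,a}$ and $M'_{a-1,a}$.
Since it contains $\Ocal$, it then contains all line bundles, which generate $\Db(\coh\X)$.
Thus $T$ is tilting, and $A$ is ring-indecomposable because $\X$ is connected.

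Each indecomposable summand of $T$ is a shifted sheaf with endomorphism ring $K$.
A non-zero morphism between summands cannot decrease the shift, so an oriented cycle in the quiver of $A$ would give a cycle of non-zero morphisms between distinct sheaves.
There are no non-zero maps from a torsion sheaf to a line bundle, nor from $\Ocal(\vec c)$ to $\Ocal$.
A non-zero map between distinct sheaves $M_{a,b}$ with $[a,b]\subseteq[0,N]$ strictly increases $a+b$.
Hence $A$ is triangular.

If $A$ were twisted fractionally Calabi-Yau, then some positive power of $(\vec\omega)[1]$ would send $\Ocal$ to a shift of itself.
This is impossible, as $\vec\omega$ has infinite order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Identify $\Db(\coh\X)$ with $\Db(\mod A)$, so that the indecomposable summands of $T$ become the indecomposable projective modules.
Fix $d\in\{k,3k,\ldots,3^rk\}$ and put $F=\nu^d[1-d]=(d\vec\omega)[1]$.
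Thus
\[FE_{a,b}\cong M_{a-d,b-d}[g(b)+1].\]
We find a permutation $\sigma$ of the summands of $T$ and a function $p$ such that $FU\cong(\sigma U)[p(U)]$ modulo $\langle\sigma V\mid p(V)<p(U)\rangle$.
There are four kinds of summands $U$; the $E'_{a,b}$ are treated like the $E_{a,b}$.

\underline{(i) $U=E_{u,u+d}$ with $u\in3d\Z$.}
By \eqref{eq-g}, $FU\cong E_{u-d,u}$.
Put $\sigma U=E_{u-d,u}$ and $p(U)=0$.
Let $\N_0$ be the thick subcategory generated by all $E_{u-d,u}$ and $E'_{u-d,u}$ with $u\in3d\Z$.

\underline{(ii) $U=\Ocal$, $\Ocal(\vec c)$, or $E_{a,b}$ with $b-a>d$.}
If $U$ is a line bundle, then $X^dY^d:U(d\vec\omega)\to U$ is a monomorphism with cokernel $M_{-d,0}\oplus M'_{-d,0}\in\N_0$.
If $U=E_{a,b}$, then $a,b\in3d\Z$, so the morphisms
\[M_{a-d,b-d}\hookrightarrow M_{a-d,b}\twoheadrightarrow M_{a,b}\]
have cokernel $M_{b-d,b}\in\N_0$ and kernel $M_{a-d,a}\in\N_0$ respectively.
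In both cases $FU\cong U[1]$ modulo $\N_0$.
Put $\sigma U=U$ and $p(U)=1$.
Let $\N_1$ be generated by $\N_0$ and these objects $U$.

\underline{(iii) $U=E_{u-d,u}$ with $u\in3d\Z$.}
We have $M_{u-3d,u}\in\N_1$ by Lemma \ref{lem-blocks}, and $M_{u-d,u}\in\N_0$.
By \eqref{eq-ses}, first $M_{u-3d,u-d}\in\N_1$, and then $M_{u-2d,u-d}\cong M_{u-3d,u-2d}[1]$ modulo $\N_1$.
Since $g(u-2d)=g(u-3d)-1$, we obtain
\[FU\cong E_{u-3d,u-2d}[p(U)]\quad\text{modulo }\N_1,\qquad p(U):=g(u)-g(u-3d)+3.\]
Adding $3d$ to $u-3d$ raises the digit sum $\sum_j\epsilon_j$ by at most $1$, since a carry replaces a digit $1$ by $-1$.
Hence $p(U)\geq2$.
Put $\sigma U=E_{u-3d,u-2d}$.

\underline{(iv) $U=E_{a,b}$ with $b-a<d$.}
The intervals in $\I$ of length less than $d$ are permuted by translation by $d$.
So $FU\cong(\sigma U)[p(U)]$ for $\sigma U=E_{a-d,b-d}$ and some integer $p(U)$.

The map $\sigma$ exchanges the summands of kinds (i) and (iii) bijectively, and permutes those of kinds (ii) and (iv).
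It is therefore a permutation, and it has the required property.
So $\nu^d=F[d-1]$ satisfies Theorem \ref{thm-AG} (3), and $A^{(d-1)}$ is Auslander regular.
By Lemma \ref{lem-tilt} and Theorem \ref{main3}, only finitely many replicated algebras of $A$ are Auslander regular.
\end{proof}

\end{document}
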